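\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\abs}[1]{\vert #1 \vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\angles}[1]{\langle #1 \rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title[Radius of analyticity for DKG]{Algebraic lower and upper bounds on the radius of spatial analyticity for the Dirac-Klein-Gordon equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\sigma(t)$ be the radius of spatial analyticity of a global solution of the Dirac-Klein-Gordon system. In two space dimensions we prove, for all masses and for data of any size, that $\sigma(t) \ge c\abs{t}^{-5-\delta}$ for large $\abs t$ and that Sobolev norms grow at most polynomially. The previous bounds were exponential. In one space dimension, with a massless scalar field, we prove that analyticity is really lost: arbitrarily small entire data can produce complex singularities which approach the real axis at an algebraic rate. When both masses vanish, the rate is $1/t$ up to logarithms, and this exponent is optimal.
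\end{abstract}

\maketitle

\section{Introduction}

Our subject is the Dirac-Klein-Gordon system (DKG) on $\R^{1+d}$, $d=1,2$,
\begin{equation}\label{DKG}
\left\{
\begin{aligned}
  (-i\partial_t - i\alpha\cdot\nabla + M\beta)\psi &= \phi\beta\psi,
  \\
  (\partial_t^2-\Delta+m^2)\phi &= \angles{\beta\psi,\psi},
\end{aligned}
\right.
\end{equation}
with data
\[
  (\psi,\phi,\partial_t\phi)\vert_{t=0} = (\psi_0,\phi_0,\phi_1).
\]
The spinor $\psi$ takes values in $\C^2$, the field $\phi$ is real, and $M,m\ge0$. The $2\times2$ matrices $\alpha^1,\dots,\alpha^d,\beta$ are Hermitian, anticommute in pairs, and have square $I$. For $d=1$ we take
\[
  \alpha = \begin{pmatrix} 1&0\\0&-1 \end{pmatrix},
  \qquad
  \beta = \begin{pmatrix} 0&1\\1&0 \end{pmatrix}.
\]

The energy of DKG has no sign, so the large data theory rests on the conservation of the charge $\norm{\psi(t)}_{L^2}^2$. Global existence is due to Chadam \cite{Chadam} for $d=1$ (see also \cite{Bournaveas}) and to Gr\"unrock and Pecher \cite{GP} for $d=2$. In both cases, data in $H^\infty=\bigcap_s H^s$ give a unique solution in $C^\infty(\R;H^\infty)$.

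If the data extend holomorphically to a strip, one can ask how the width $\sigma(t)$ of the strip behaves for large $t$. This question goes back to Kato and Masuda \cite{KM}. Algebraic lower bounds were obtained for KdV-type equations by Bona, Gruji\'c and Kalisch \cite{BGK}, and since then for many other equations; see \cite{BC} for recent results. General semilinear hyperbolic systems are treated by Cappiello, D'Ancona and Nicola \cite{CDN}. For DKG, Selberg and Tesfahun \cite{ST} proved $\sigma(t)\ge c/t^4$ when $d=1$, by iterating an approximate conservation law for the charge. Selberg \cite{S2d} then proved $\sigma(t)\ge\sigma_0e^{-At}$ when $d=2$ and $m>0$.

These works leave two basic questions open. The first is whether an algebraic bound holds in two dimensions. As explained in \cite[Remark 2]{S2d}, the iteration method appears unable to give one, and the known bound on the Sobolev norms \cite{GP} is exponential as well. The second question is whether $\sigma(t)$ decays at all, and if so how fast. All the bounds just mentioned are lower bounds. For some equations decay can be read off from explicit solutions, such as the shear flows of the Euler equations \cite{BT}, but to our knowledge no solution of DKG with $\sigma(t)\to0$ was known. We answer the first question for all masses, and the second for $d=1$, $m=0$, with the sharp exponent when also $M=0$.

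As in \cite{ST}, analyticity is measured by the norms
\[
  \norm{f}_{G^{\sigma,s}} = \bigl\Vert e^{\sigma\abs{\xi}}\angles{\xi}^s\widehat f(\xi)\bigr\Vert_{L^2_\xi},
  \qquad
  \widehat f(\xi) = \int e^{-ix\cdot\xi}f(x)\,dx,
\]
where $\angles{\xi}=(1+\abs\xi^2)^{1/2}$. Functions in $G^{\sigma,s}$ extend holomorphically to $\abs{\im x}<\sigma$. For $d=1$ the Paley-Wiener theorem gives the converse: the space consists of the functions holomorphic in this strip for which $\sup_{\abs y<\sigma}\norm{f(\cdot+iy)}_{H^s}$ is finite, and this supremum is an equivalent norm. We put
\[
  \mathcal G^\sigma = G^{\sigma,0}(\R^d;\C^2)\times G^{\sigma,1}(\R^d;\R)\times G^{\sigma,0}(\R^d;\R)
\]
and define the radius of analyticity by
\[
  \sigma(t) = \sup\left\{\sigma\ge0 \colon (\psi,\phi,\partial_t\phi)(t)\in\mathcal G^\sigma\right\}.
\]
It does not depend on the choice of Sobolev indices, since $G^{\sigma,s}\subset G^{\sigma',s'}$ whenever $\sigma'<\sigma$.

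\section{Main results}

\begin{theorem}\label{thm2d}
Let $d=2$ and $M,m\ge0$.
\begin{enumerate}
\item[(a)] Let $\sigma_0,\delta>0$. For all data in $\mathcal G^{\sigma_0}$,
\[
  \sigma(t)\ge c\angles{t}^{-5-\delta}\qquad(t\in\R),
\]
where $c>0$ depends only on $M$, $m$, $\sigma_0$, $\delta$ and the norm of the data.
\item[(b)] For all data in $H^\infty$ and all $s\ge0$ there is a constant $C$ such that
\[
  \norm{\psi(t)}_{H^s}+\norm{\phi(t)}_{H^{s+1/2}}+\norm{\partial_t\phi(t)}_{H^{s-1/2}}\le C\angles{t}^{5s+4}\qquad(t\in\R).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm1d}
Let $d=1$, $m=0$ and $\sigma_0>0$. Put $\mu=1$ if $M=0$, and $\mu=1/2$ if $M>0$.
\begin{enumerate}
\item[(a)] There are data in $\bigcap_{\sigma>0}\mathcal G^\sigma$, arbitrarily small in $\mathcal G^{\sigma_0}$, such that
\[
  \sigma(t)\le Ct^{-\mu}(\log t)^4\quad\text{for all large $t$.}
\]
If $M=0$, then $(\log t)^4$ can be replaced by $(\log t)^3$.
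\item[(b)] For all data in a dense $G_\delta$ subset of $\mathcal G^{\sigma_0}$, the inequality $\sigma(t)\le t^{-\mu}(\log t)^2$ holds along a sequence of times $t\to\infty$.
\end{enumerate}
\end{theorem}

The proof locates an actual singularity of $\phi(t,\cdot)$ within the stated distance of the real axis. To calibrate Theorem \ref{thm1d} we add the following complement, whose short proof is in Section \ref{Last}.

\begin{proposition}\label{Lower}
If $d=1$ and $m=0$, then $\sigma(t)\ge c\angles{t}^{-1}$ for all data in $\mathcal G^{\sigma_0}$, with $c>0$ depending on $\sigma_0$ and the norm of the data.
\end{proposition}

Thus for $M=m=0$ the solutions in Theorem \ref{thm1d}(a) satisfy
\[
  \frac ct\le\sigma(t)\le\frac{C(\log t)^3}{t}\quad\text{for all large $t$}.
\]
This determines, for the massless system, the optimal exponent in the theorem of \cite{ST}. We do not claim that the exponent $5$ in Theorem \ref{thm2d}, or the exponent $1/2$ for $M>0$ in Theorem \ref{thm1d}, is optimal. We have no example of decay when $m>0$ or $d=2$.

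The new ingredient in Theorem \ref{thm2d} is an a priori estimate for the density $\angles{\beta\psi,\psi}$ on time intervals of any length (Lemma \ref{Flux}). It comes from the flux of charge through null planes, combined with the Radon transform. Flux identities of this kind are classical for Dirac equations in one dimension; see Delgado \cite{Delgado}. The rest of the proof uses the null structure found by D'Ancona, Foschi and Selberg \cite{DFS} and the bilinear estimates of Selberg \cite{Sbil}. As in \cite{S2d}, we exploit that these estimates gain a power of the frequency. As in \cite{BGK}, we work in exponentially weighted Bourgain spaces on the whole time interval.

For Theorem \ref{thm1d} we use exact self-similar solutions in the region $\abs t<x$. Their profile solves an ordinary differential equation which, near a suitable complex point, is approximated by $w''''=e^w$. We continue the profile around a singularity and find a nonzero contour integral. This obstruction to analyticity survives when the data are localized, so infinitely many such solutions can be glued together.

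Theorem \ref{thm2d} is proved in Sections \ref{SecFlux}--\ref{SecEnd2d} and Theorem \ref{thm1d} in Sections \ref{SecRef}--\ref{SecEnd1d}. The two proofs, and their notation, are independent.

\section{Flux estimate}\label{SecFlux}

Let $d=2$, and write $\rho=\angles{\beta\psi,\psi}$. The matrices $\Pi(\pm\xi)=\frac12(I\pm\alpha\cdot\xi/\abs\xi)$ are complementary orthogonal projections, and
\begin{equation}\label{Flip}
  \Pi(\xi)\beta=\beta\Pi(-\xi).
\end{equation}

\begin{lemma}\label{Flux}
Let $(\psi,\phi)$ be an $H^\infty$ solution of \eqref{DKG} with charge $Q=\norm{\psi_0}_{L^2}^2$. For every bounded interval $I$,
\[
  \norm{\abs\xi^{-1/2}\int_Ie^{\pm it\abs\xi}\widehat\rho(t,\xi)\,dt}_{L^2_\xi}\le CQ\abs I^{1/2},
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Fix a unit vector $\omega$ and define
\[
  a_\pm(t,s)=\left(\int_{x\cdot\omega=s+t}\abs{\Pi(\pm\omega)\psi(t,x)}^2\,d\ell(x)\right)^{1/2},
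\]
where $d\ell$ is arc length. Clearly $\int a_+(t,s)^2\,ds\le Q$ for each $t$. Since $\phi$ is real,
\[
  \partial_t\abs\psi^2+\nabla\cdot\angles{\alpha\psi,\psi}=0,
\]
and therefore
\[
  \frac d{dt}\int_{x\cdot\omega<s+t}\abs\psi^2\,dx
  =\int_{x\cdot\omega=s+t}\angles{(I-\omega\cdot\alpha)\psi,\psi}\,d\ell
  =2a_-(t,s)^2.
\]
Hence $2\int_Ia_-(t,s)^2\,dt\le Q$ for each $s$.

By \eqref{Flip} we have $\abs\rho\le2\abs{\Pi(\omega)\psi}\,\abs{\Pi(-\omega)\psi}$. So the integral of $\rho$ over a piece of a null plane,
\[
  g(s)=\int_I\int_{x\cdot\omega=s+t}\rho\,d\ell\,dt,
\]
satisfies
\[
  \abs{g(s)}^2\le\left(2\int_Ia_+a_-\,dt\right)^2\le2Q\int_Ia_+(t,s)^2\,dt.
\]
Thus $\norm g_{L^2}^2\le2Q^2\abs I$. But $\widehat g(r)=\int_Ie^{itr}\widehat\rho(t,r\omega)\,dt$, so Plancherel's theorem gives
\[
  \int_0^\infty\left\vert\int_Ie^{itr}\widehat\rho(t,r\omega)\,dt\right\vert^2dr\le4\pi Q^2\abs I.
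\]
Integrating in $\omega$ and using $dr\,d\omega=\abs\xi^{-1}d\xi$, we get the estimate with the plus sign. The other sign follows by conjugation, as $\rho$ is real.
\end{proof}

\begin{corollary}\label{FluxMass}
Let $\angles\xi_m=(m^2+\abs\xi^2)^{1/2}$. For every $\lambda>0$,
\[
  \norm{\abs\xi^{-1/2}\int_Ie^{\pm it\angles\xi_m}\widehat\rho(t,\xi)\,dt}_{L^2(\abs\xi\ge\lambda)}
  \le CQ\abs I^{1/2}\left(1+\frac{m^2\abs I}\lambda\right)^{1/2}.
\]
\end{corollary}

\begin{proof}
Suppose first that $I=[t_0,t_1]$ with $m^2\abs I\le\lambda$. Then $\nu=\angles\xi_m-\abs\xi$ satisfies $0\le\nu\le1/\abs I$ for $\abs\xi\ge\lambda$. With $G(t)=\int_{t_0}^te^{\pm is\abs\xi}\widehat\rho(s,\xi)\,ds$, the integral in question equals
\[
  e^{\pm it_1\nu}G(t_1)\mp i\nu\int_Ie^{\pm it\nu}G(t)\,dt,
\]
and Lemma \ref{Flux} gives the bound $CQ\abs I^{1/2}$. In general, divide $I$ into $n\sim1+m^2\abs I/\lambda$ equal intervals of this kind. The sum of their contributions is at most $CnQ(\abs I/n)^{1/2}$.
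\end{proof}

\section{Trilinear estimates}

Let $\mathcal F$ be the space-time Fourier transform, $D=-i\nabla$ and $\Pi_\pm=\Pi(\pm D)$, so that $-i\alpha\cdot\nabla\,\Pi_\pm=\pm\abs D\Pi_\pm$. We write $P_{\le\Lambda}$ and $P_{>\Lambda}$ for the sharp projections to $\abs\xi\le\Lambda$ and $\abs\xi>\Lambda$. Define
\[
  \norm u_{X_\pm^{s,b}}=\bigl\Vert\angles\xi^s\angles{\tau\pm\abs\xi}^b\mathcal Fu\bigr\Vert_{L^2_{\tau,\xi}},
  \qquad
  \norm\psi_{X^b}^2=\sum_\pm\norm{\Pi_\pm\psi}_{X_\pm^{0,b}}^2.
\]
For a scalar $\varphi$ and spinors $\psi_1,\psi_2$ put
\[
  J(\varphi,\psi_1,\psi_2)=\sum_{\pm_1,\pm_2}\iint\theta_{12}\,\abs{\mathcal F\varphi(\Xi_2-\Xi_1)}\prod_{j=1}^2\abs{\mathcal F\Pi_{\pm_j}\psi_j(\Xi_j)}\,d\Xi_1\,d\Xi_2,
\]
where $\Xi_j=(\tau_j,\xi_j)$ and $\theta_{12}$ is the angle between $\pm_1\xi_1$ and $\pm_2\xi_2$. By \eqref{Flip} we have $\Pi(\pm_2\xi_2)\beta\Pi(\pm_1\xi_1)=O(\theta_{12})$, which is the null structure of \cite{DFS}. Hence
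\begin{equation}\label{Null}
  \left\vert\iint\angles{\varphi\beta\psi_1,\psi_2}\,dx\,dt\right\vert\lesssim J(\varphi,\psi_1,\psi_2).
\end{equation}

Fix $0<\varepsilon\le1/100$ and set
\[
  a=\tfrac14+5\varepsilon,\qquad b=\tfrac12-\varepsilon.
\]

\begin{lemma}\label{Tri}
For either sign,
\begin{equation}\label{T1}
  J\lesssim\norm\varphi_{X_\pm^{1/2,b}}\norm{\psi_1}_{X^a}\norm{\psi_2}_{X^a}.
\end{equation}
If at least one of the three functions has spatial Fourier support in $\abs\xi\ge\Lambda$, where $\Lambda\ge1$, then also
\begin{align}
  \label{T2}
  J&\lesssim\Lambda^{-1/4+3\varepsilon}\norm\varphi_{X_\pm^{1/2,b}}\norm{\psi_1}_{X^b}\norm{\psi_2}_{X^b},
  \\
  \label{T3}
  J&\lesssim\Lambda^{-1/2+3\varepsilon}\norm\varphi_{X_\pm^{1,b}}\norm{\psi_1}_{X^b}\norm{\psi_2}_{X^b}.
\end{align}
\end{lemma}

\begin{proof}
Fix the signs, and give $\varphi$ the index $0$. Decompose the three functions into dyadic pieces with $\angles{\xi_j}\sim N_j$ and $\angles{\tau_j\pm_j\abs{\xi_j}}\sim L_j$, and consider pieces of $L^2$ norm one. Minima, medians and maxima refer to the indices $0,1,2$. We use two results from \cite{Sbil}. By \cite[Theorem 2.1]{Sbil}, the integral without the factor $\theta_{12}$ is at most a constant times
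\begin{equation}\label{Bil}
  \min\left(N_{\min}^{1/2}N_{\max}^{1/4}L_{\min}^{1/2}L_{\mathrm{med}}^{1/4},\ N_{\min}L_{\min}^{1/2}\right).
\end{equation}
By \cite[Lemma 2.1]{Sbil}, $\theta_{12}^2\lesssim L_{\max}/\min(N_1,N_2)$.

The two largest $N_j$ are comparable, so $N_0\min(N_1,N_2)\sim N_{\min}N_{\max}$. Since also $\theta_{12}\le\pi$, we get
\[
  \theta_{12}\lesssim\left(\frac{N_0L_{\max}}{N_{\min}N_{\max}}\right)^\gamma\qquad(0\le\gamma\le1/2).
\]
Combining this with \eqref{Bil} and $N_{\min}\le N_0$, we bound the dyadic piece of $J$ by each of
\[
  N_0^{1/2}N_{\max}^{1/4-\gamma}L_{\min}^{1/2}L_{\mathrm{med}}^{1/4}L_{\max}^\gamma
  \qquad\text{and}\qquad
  N_0N_{\max}^{-\gamma}L_{\min}^{1/2}L_{\max}^\gamma.
\]
For \eqref{T1} use the first bound with $\gamma=1/4+\varepsilon$. The product of the $L$'s is then at most
\[
  L_0^{1/4-3\varepsilon}L_1^{3\varepsilon}(L_0L_1L_2)^{1/4+\varepsilon}\le L_0^{b-\varepsilon}(L_1L_2)^{a-\varepsilon}.
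\]
For \eqref{T2} and \eqref{T3} use the first and the second bound, respectively, with $\gamma=1/2-2\varepsilon$. The product of the $L$'s is then at most $(L_0L_1L_2)^{b-\varepsilon}$, and $N_{\max}\gtrsim\Lambda$. In all three cases a factor $(N_{\max}L_0L_1L_2)^{-\varepsilon}$ is left over, so the dyadic sums converge.
\end{proof}

For the mass term, \eqref{Flip} and $\angles{\tau+\abs\xi}\angles{\tau-\abs\xi}\ge\abs\xi$ give
\begin{equation}\label{T4}
  \norm{P_{>\Lambda}\beta\psi}_{X^{-b}}\lesssim\Lambda^{-b}\norm\psi_{X^b}.
\end{equation}

\section{Growth estimates}

Consider an $H^\infty$ solution on a long interval $[-T,T]$. In this section and the next we replace it by
\[
  T^{3/2}\psi(Tt,Tx),\qquad T\phi(Tt,Tx),
\]
and keep the names $\psi,\phi$. The new functions solve \eqref{DKG} with masses $MT$ and $mT$, and
\begin{equation}\label{Scaled}
  Q\lesssim T,\qquad T\norm{\phi(0)}_{L^2}+\norm{\nabla_{t,x}\phi(0)}_{L^2}\lesssim T.
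\end{equation}
Implicit constants may depend on $M$, $m$, $\varepsilon$ and the norms of the original data, but not on $T$.

Split $\phi=\phi^\flat+\re\Phi$, where
\[
  \phi^\flat=P_{\le T^2}\phi,\qquad\Phi=P_{>T^2}\left(\phi+i\abs D^{-1}\partial_t\phi\right).
\]
Then
\begin{align}
  \label{Dirac}
  (-i\partial_t\pm\abs D)\Pi_\pm\psi&=\Pi_\pm\bigl[(\re\Phi+\phi^\flat-MT)\beta\psi\bigr],
  \\
  \label{Wave}
  (-i\partial_t+\abs D)\Phi&=\abs D^{-1}\left(P_{>T^2}\rho-m^2T^2\re\Phi\right).
\end{align}

\begin{lemma}\label{Growth}
Let $\chi(t)$ be a fixed real function in $C_c^\infty(-3,3)$. For large $T$,
\[
  \Vert\chi\phi^\flat\Vert_{X_+^{1,b}}\lesssim T^3\log T,
  \qquad
  \norm{\chi\Phi}_{X_+^{1/2,b}}\lesssim T,
  \qquad
  \norm{\chi\psi}_{X^b}\lesssim T^{3/2+23\varepsilon}.
\]
\end{lemma}

\begin{proof}
Let $\abs t\le3$. By Duhamel's formula and \eqref{Scaled}, $\abs{\partial_t\widehat\phi}+\abs\xi\abs{\widehat\phi}$ is bounded by a function of $L^2$ norm $O(T)$ plus
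\[
  H(t,\xi)=\sum_\pm\left\vert\int_0^te^{\pm is\angles\xi_{mT}}\widehat\rho(s,\xi)\,ds\right\vert.
\]
On $\abs\xi\le1$ we have $H\lesssim Q\lesssim T$. Corollary \ref{FluxMass}, with mass $mT$, gives
\[
  \norm H_{L^2(\lambda\le\abs\xi\le2\lambda)}\lesssim T^2\quad(1\le\lambda\le T^2),
  \qquad
  \bigl\Vert\abs\xi^{-1/2}H\bigr\Vert_{L^2(\abs\xi\ge T^2)}\lesssim T.
\]
Summing over dyadic $\lambda$, and integrating $\partial_t\phi^\flat$ in time to control $\phi^\flat$ in $L^2$, we obtain
\begin{equation}\label{Fixed}
  \Vert\phi^\flat(t)\Vert_{H^1}+\Vert\partial_t\phi^\flat(t)\Vert_{L^2}\lesssim T^2(\log T)^{1/2},
  \qquad
  \norm{\Phi(t)}_{H^{1/2}}\lesssim T.
\end{equation}
Since $\phi^\flat$ has frequencies at most $T^2$, the norm of $\chi\phi^\flat$ is $O(T^2\log T)$ in $X_+^{1,0}$ and $O(T^4\log T)$ in $X_+^{1,1}$. Interpolation gives the first estimate. The Cauchy-Schwarz inequality in $\xi$ also gives
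\begin{equation}\label{Sup}
  \Vert\phi^\flat(t)\Vert_{L^\infty}\lesssim T^2\log T.
\end{equation}

Next let $G(t)=e^{it\abs D}\Phi(t)$. We integrate \eqref{Wave}, using Lemma \ref{Flux} for the first term on the right, and \eqref{Fixed} and $\abs\xi>T^2$ for the second. This yields
\[
  \norm{G(t)-G(t')}_{H^{1/2}}\lesssim T\abs{t-t'}^{1/2}\qquad(\abs t,\abs{t'}\le3).
\]
A compactly supported function which is H\"older continuous of order $1/2$ belongs to $H^b$, because $b<1/2$. So $\norm{\chi G}_{H^b_tH^{1/2}_x}\lesssim T$, which is the second estimate.

Finally let $u=\chi\psi$, and choose a real $\chi_1\in C_c^\infty(-3,3)$ equal to $1$ on the support of $\chi$. Then $(-i\partial_t-i\alpha\cdot\nabla)u=F_1+F_2$, where
\[
  F_1=-i\chi'\psi+(\phi^\flat-MT)\beta u,\qquad F_2=\re(\chi_1\Phi)\beta u.
\]
Conservation of charge and \eqref{Sup} give $\norm u_{L^2_{t,x}}\lesssim T^{1/2}$ and $\norm{F_1}_{L^2_{t,x}}\lesssim T^{5/2}\log T$. Conjugation interchanges $X_+^{s,b}$ and $X_-^{s,b}$, so \eqref{Null}, \eqref{T1} and duality give $\norm{F_2}_{X^{-a}}\lesssim T\norm u_{X^a}$. For $L\ge2$ we estimate $\Pi_\pm u$ by its $L^2$ norm where $\angles{\tau\pm\abs\xi}\le L$, and by the equation elsewhere. For $c\in\{a,b\}$ the result is
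\[
  \norm u_{X^c}\lesssim L^cT^{1/2}+L^{c-1}T^{5/2}\log T+L^{c+a-1}T\norm u_{X^a}.
\]
These norms are finite, since $u\in C_c^\infty(\R;H^\infty)$. Choose $L$ by $L^{1-2a}=C_0T$ with $C_0$ large. Then $L\ge T^2\log T$ for large $T$. For $c=a$ the last term can be absorbed, so $\norm u_{X^a}\lesssim L^aT^{1/2}$. Taking $c=b$ we conclude that $\norm u_{X^b}\lesssim L^bT^{1/2}\lesssim T^{3/2+23\varepsilon}$.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm2d}}\label{SecEnd2d}

We may assume $\delta\le1$, and in part (b) we choose $\delta\in(0,1]$ with $\delta s\le1$. Set
\[
  \varepsilon=\delta/200,\qquad\Lambda=T^{6+\delta},\qquad B=T^{3/2+23\varepsilon}.
\]
Let $w(\xi)=e^{\abs\xi/\Lambda}$ in part (a), and $w(\xi)=(1+\abs\xi/\Lambda)^s$ in part (b). For large $T$ we have $T/\Lambda\le1$, and in part (a) also $T/\Lambda\le\sigma_0$. Hence the rescaled data satisfy
\[
  \norm{w(D)\psi(0)}_{L^2}+\norm{w(D)\Phi(0)}_{H^{1/2}}\lesssim T^{1/2}.
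\]

In this section all Bourgain norms are restriction norms on $[-1,1]\times\R^2$, that is, infima over extensions. Since $1/2<1-b<1$, the standard linear estimate \cite[Section 2.6]{Tao} reads
\begin{equation}\label{Linear}
  \norm u_{L^\infty_tH^r_x}\lesssim\norm u_{X_\pm^{r,1-b}}\lesssim\norm{u(0)}_{H^r}+\norm{(-i\partial_t\pm\abs D)u}_{X_\pm^{r,-b}}.
\end{equation}

For $K\ge1$ let $w_K=\min(w,K)$ and
\[
  Z(K)=\norm{w_K(D)\psi}_{X^b}+\norm{w_K(D)\Phi}_{X_+^{1/2,b}}.
\]
Lemma \ref{Growth} gives $Z(1)\lesssim B$. The function $Z$ is finite and continuous, because $Z(K)\le Z(K')\le(K'/K)Z(K)$ for $K\le K'$. Since $w$ is bounded on $\abs\xi\le\Lambda$, we have $Z(K)\lesssim B+Y(K)$, where
\[
  Y(K)=\norm{P_{>\Lambda}w_K(D)\psi}_{X^{1-b}}+\norm{P_{>\Lambda}w_K(D)\Phi}_{X_+^{1/2,1-b}}.
\]

We estimate $Y$ by applying \eqref{Linear} to \eqref{Dirac} and \eqref{Wave}. The weight is even and satisfies $w_K(\xi+\eta)\le w_K(\xi)w_K(\eta)$. As $J$ involves only absolute values of Fourier transforms, the weight on a product can be placed on its two factors. By duality we can therefore use \eqref{T2} for $(\re\Phi)\beta\psi$ and for $\rho$, and \eqref{T3} with Lemma \ref{Growth} for $\phi^\flat\beta\psi$. For the two mass terms we use \eqref{T4} and $\abs\xi>\Lambda$. Uniformly in $K$, we get
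\[
  Y\lesssim T^{1/2}+\Lambda^{-1/4+3\varepsilon}Z^2+\left(\Lambda^{-1/2+3\varepsilon}T^3\log T+\Lambda^{-b}T+\Lambda^{-1}T^2\right)Z.
\]
The parenthesis tends to zero as $T\to\infty$, and so does $\Lambda^{-1/4+3\varepsilon}B\le T^{-\delta/4+44\varepsilon}$. Thus, for a constant $C_1$,
\[
  Z(1)\le C_1B,\qquad Z(K)\le C_1B+o(1)\left(Z(K)+Z(K)^2/B\right).
\]
If $T$ is large, continuity gives $Z(K)\le2C_1B$ for all $K$, and then $Y(K)\lesssim B$.

Now use the first inequality in \eqref{Linear} and let $K\to\infty$. For the frequencies $\abs\xi\le\Lambda$ use \eqref{Fixed} and conservation of charge. After undoing the scaling we find that the original solution satisfies
\[
  \sup_{\abs t\le T}\norm{w(TD)(\psi,\phi,\partial_t\phi)(t)}_{L^2\times H^{1/2}\times H^{-1/2}}\lesssim T^3
\]
for all large $T$. In part (a), $w(T\xi)=\exp(T^{-5-\delta}\abs\xi)$, so $\sigma(t)\ge T^{-5-\delta}$ for $\abs t\le T$. In part (b), $\angles\xi^s\le T^{5s+1}w(T\xi)$. Both parts follow. \qed

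\section{Reformulation of the one-dimensional system}\label{SecRef}

From now on $d=1$ and $m=0$. With $\psi=(\psi_+,\psi_-)$ the system reads
\begin{equation}\label{DKG1}
  (\partial_t\pm\partial_x)\psi_\pm=i(\phi-M)\psi_\mp,
  \qquad
  (\partial_t^2-\partial_x^2)\phi=2\re(\overline{\psi_+}\psi_-).
\end{equation}
Let $T$ be large, let $(\log T)^{-2}\le q\le1$, and put
\begin{equation}\label{Par}
  R=1000\,T+Mq^{-1/2}T^{3/2},\qquad N=qR^3/T.
\end{equation}
Constants may depend on $M$, but not on $T$, $q$ or $t$.

In the region $\abs t<x$ introduce coordinates and unknowns by
\[
  t=Re^\eta\sinh\theta,\quad x=Re^\eta\cosh\theta,\quad
  u_\pm=R(x\mp t)^{1/2}\psi_\pm,\quad g=R(\phi-M).
\]
Then $\partial_\theta\pm\partial_\eta=(x\pm t)(\partial_t\pm\partial_x)$. Writing $\tilde u_\pm=\overline{u_\pm}$, we obtain
\begin{equation}\label{System}
\begin{aligned}
  (\partial_\theta\pm\partial_\eta)u_\pm&=ie^\eta gu_\mp,
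  &\qquad(\partial_\theta+\partial_\eta)g&=g_1,
  \\
  (\partial_\theta\pm\partial_\eta)\tilde u_\pm&=-ie^\eta g\tilde u_\mp,
  &\qquad(\partial_\theta-\partial_\eta)g_1&=e^\eta(\tilde u_+u_-+u_+\tilde u_-).
\end{aligned}
\end{equation}
We regard \eqref{System} as a holomorphic system for $U=(u_+,u_-,\tilde u_+,\tilde u_-,g,g_1)$, and allow $\theta,\eta$ to be complex.

Let $\kappa=1+i$. By substitution, the self-similar functions
\begin{equation}\label{Model}
  u_\pm=e^{-\kappa\eta}\,\frac{A(\theta)\pm B(\theta)}{\sqrt2},\quad
  \tilde u_\pm=e^{-\bar\kappa\eta}\,\frac{\tilde A(\theta)\pm\tilde B(\theta)}{\sqrt2},\quad
  g=e^{-\eta}f(\theta),
\end{equation}
with $g_1=e^{-\eta}(f'-f)$, solve \eqref{System} provided that
\begin{equation}\label{ODE}
\begin{gathered}
  A'=\kappa B+ifA,\qquad B'=\kappa A-ifB,
  \\
  \tilde A'=\bar\kappa\tilde B-if\tilde A,\qquad\tilde B'=\bar\kappa\tilde A+if\tilde B,
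  \\
  f''=f+A\tilde A-B\tilde B.
\end{gathered}
\end{equation}
We choose
\[
  A=\tilde A=2\sqrt N,\quad B=\tilde B=\sqrt N,\quad f=-MR,\quad f'=0\qquad\text{at $\theta=0$},
\]
and denote the resulting solution of \eqref{System} by $U^\star$. For real $\theta$, uniqueness shows that $f$ is real, $\tilde A=\bar A$ and $\tilde B=\bar B$. In the original variables, the data of $U^\star$ are $\mathbf d^\star=(\psi_0,\phi_0,\phi_1)$, where
\begin{equation}\label{ModelData}
  \psi_0=\left(\frac q{2T}\right)^{1/2}\left(\frac xR\right)^{-3/2-i}\begin{pmatrix}3\\1\end{pmatrix},
  \qquad\phi_0=M\left(1-\frac Rx\right),\qquad\phi_1=0.
\end{equation}
The choice of $R$ ensures that $\abs{\mathbf d^\star}\lesssim(q/T)^{1/2}$ in the complex disc $\abs{x-R}\le50T$.

The products
\[
  n_\pm=A\tilde A\pm B\tilde B,\qquad Z_+=A\tilde B,\qquad Z_-=\tilde AB
\]
satisfy, together with $f$, the closed system
\begin{equation}\label{Closed}
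\begin{gathered}
  f''=f+n_-,\qquad n_-'=2i(Z_--Z_+),\qquad n_+'=2(Z_++Z_-),
  \\
  Z_\pm'=\pm2ifZ_\pm+n_+\mp in_-.
\end{gathered}
\end{equation}

\section{A limiting equation}

The solution of $w''''=e^w$ which will concern us is characterized by
\begin{equation}\label{Volterra}
  w(s)=s+\frac16\int_{-\infty}^s(s-s')^3e^{w(s')}\,ds',\qquad w(s)-s\to0\quad(s\to-\infty).
\end{equation}
By the contraction principle, \eqref{Volterra} has exactly one complex-valued solution near $s=-\infty$, and this solution is real. We extend it to its maximal real interval of existence.

\begin{lemma}\label{Limit}
There is a piecewise smooth closed curve $\Gamma$ in the $s$-plane, starting from a point of this interval, along which $w$ can be continued analytically, and for which
\[
  \left\vert\int_\Gamma w'\,ds\right\vert\ge8\pi-1.
\]
The starting point can be taken arbitrarily close to the right end of the interval.
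\end{lemma}

\begin{proof}
By \eqref{Volterra}, $p=w'>1$. The quantity $w'w'''-\frac12(w'')^2-e^w$ is constant, and it tends to zero as $s\to-\infty$. With $w$ as the independent variable, its vanishing reads
\[
  p^3p_{ww}+\tfrac12p^2p_w^2=e^w,\qquad\text{that is,}\qquad(p^{3/2})_{ww}=\tfrac32e^wp^{-5/2}.
\]
The Emden-Fowler substitution $p^{3/2}=e^{3w/8}X(w)$ gives
\[
  X_{ww}+\tfrac34X_w+V'(X)=0,\qquad V(X)=\tfrac9{128}X^2+\tfrac94X^{-2/3}.
\]
This is a damped oscillator on $X>0$. Its potential tends to infinity at both ends and has a single critical point $X_*$. The energy $\frac12X_w^2+V(X)$ has derivative $-\frac34X_w^2$. So $X$ exists for all large $w$, and $(X,X_w)\to(X_*,0)$ as $w\to+\infty$ by LaSalle's invariance principle.

By continuous dependence near the equilibrium, applied in discs of radius $30$ about large real points, $X$ extends holomorphically to a half-strip $\re w>w_0$, $\abs{\im w}<30$. There $X\to X_*$ uniformly as $\re w\to\infty$. The inverse function $s(w)$ extends to the same half-strip, with
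\[
  \frac{ds}{dw}=\frac1p=e^{-w/4}X^{-2/3}\ne0.
\]
As $w_1\to+\infty$ through real values we have, uniformly for $\abs v\le1$,
\[
  e^{w_1/4}\bigl(s(w_1+8\pi i+v)-s(w_1)\bigr)\longrightarrow4X_*^{-2/3}\bigl(1-e^{-v/4}\bigr).
\]
By Hurwitz's theorem, for every large $w_1$ there is a point $w_2$ with $s(w_2)=s(w_1)$ and $\abs{w_2-w_1-8\pi i}\le1$. Let $\Gamma$ be the image under $s$ of the segment $[w_1,w_2]$. It is closed, the local inverses of $s(w)$ continue $w$ along it, and $\int_\Gamma w'\,ds=w_2-w_1$.
\end{proof}

\section{A singularity of the self-similar profile}

Fix $t\in[T,2T]$ and define $\Theta\sim T/R$ by $R\sinh\Theta=t$.

\begin{lemma}\label{Profile}
For large $T$ there is a piecewise smooth path $\gamma$ in the $\theta$-plane, made up of a real segment $[0,\theta_*]$, a vertical segment and a closed curve $\gamma_0$, in this order, with the following properties.
\begin{enumerate}
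\item[(i)] The sum of $\abs{\theta_*-\Theta}$ and the lengths of the last two pieces is at most
\[
  \ell=\frac{C\log T}{qRT}.
\]
\item[(ii)] The solution of \eqref{ODE} continues analytically along $\gamma$, and $A,B,\tilde A,\tilde B,f,f'$ are bounded there by $T^C$.
\item[(iii)] $\bigl\vert\int_{\gamma_0}f\,d\theta\bigr\vert\ge10$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the real axis.} Let $0\le\theta\le4T/R$; note that $4T/R\le1/250$. Since $f$ is real, the derivatives of $\abs A$ and $\abs B$ are bounded by $\sqrt2\abs B$ and $\sqrt2\abs A$. So the solution exists on this interval, and $\abs A$, $\abs B$ stay within $\sqrt N/50$ of their initial values. In particular $n_\pm\sim N$ and $\abs{Z_\pm}\sim N$. We have
\[
  f(\theta)=-MR\cosh\theta+\int_0^\theta\sinh(\theta-\theta')\,n_-(\theta')\,d\theta'.
\]
As $qT\to\infty$, it follows that
\[
  f\sim N\theta^2\sim qRT,\qquad\abs{f'}\lesssim N\theta\qquad\text{for }T/(2R)\le\theta\le4T/R.
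\]
By \eqref{Closed}, $(\arg Z_+)'=2f+O(1)$. Hence there is a real $\theta_*=\Theta+O(1/(qRT))$ at which $Z_+=Z_->0$.

\emph{Step 2: rescaling.} Put
\[
  h=\frac1{2f(\theta_*)}\sim\frac1{qRT},\qquad\nu=\frac h{\theta_*}\sim\frac1{qT^2},
\]
so that $h\le\nu$ and $h^3N\sim\nu^2$. Set $\theta=\theta_*-ihs$ and
\[
  p=2hf,\qquad y_\pm=\pm2h^3n_\pm,\qquad z_\pm=4h^4Z_\pm.
\]
With a dot for $d/ds$, the system \eqref{Closed} becomes
\begin{equation}\label{Fast}
\begin{gathered}
  \ddot p+h^2p=y_-,\qquad\dot y_-=z_+-z_-,\qquad\dot y_+=-i(z_++z_-),
  \\
  \dot z_\pm=\pm pz_\pm-2ih^2(y_+\pm iy_-).
\end{gathered}
\end{equation}
At $s=0$ we have
\[
  p=1,\qquad\abs{\dot p}\lesssim\nu,\qquad\abs{y_\pm}\lesssim\nu^2,\qquad z_+=z_-\sim h\nu^2.
\]
Let $s_*=-\log z_+(0)\sim\log T$ and $E(s)=e^{s-s_*}$.

\emph{Step 3: exponential growth.} Let $S$ be a large constant. Suppose that the solution exists and satisfies $\abs{z_+}+\abs{z_-}\le4E$ on a real interval $[0,s_1]$, where $s_1\le s_*-S$. Integrating the first line of \eqref{Fast} we get
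\begin{equation}\label{B1}
  \abs{y_\pm}\lesssim\nu^2+E,\qquad\abs{p-1}+\abs{\dot p}\lesssim\nu\log T+E.
\end{equation}
Since $E\gtrsim h\nu^2$, it follows that $h^2\abs{y_\pm}\lesssim hE$. Therefore
\[
  \frac d{ds}\frac{z_+}E=(p-1)\frac{z_+}E+O(h),\qquad\dot z_-=-pz_-+O(hE).
\]
For large $S$ and $T$ we have $\re p\ge0$, and integration gives
\begin{equation}\label{B2}
  \abs{z_+/E-1}\lesssim\nu(\log T)^2+E,\qquad\abs{z_-}\le E(0)+ChE.
\end{equation}
If $S$ and then $T$ are large, this improves the assumption to $\abs{z_+}+\abs{z_-}\le3E$. By continuity, the solution exists and satisfies \eqref{B1} and \eqref{B2} on all of $[0,s_*-S]$.

\emph{Step 4: the limit.} Translate $s$ so that $s_*$ becomes $0$. Take any sequence $T\to\infty$, with any admissible $q$ and $t$. By the Arzel\`a-Ascoli theorem, a subsequence of the solutions converges locally uniformly on $(-\infty,-S]$. The limit solves \eqref{Fast} with $h=0$, and by \eqref{B1} and \eqref{B2} it satisfies $z_-=0$ and
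\[
  \abs{p-1}+\abs{\dot p}+\abs{y_\pm}+\abs{e^{-s}z_+-1}\lesssim e^s.
\]
Put $w=\log z_+$, with $w-s\to0$ at $-\infty$. Then $p=w'$, $y_-=w'''$, $y_+=-iy_-$ and $w''''=e^w$. Four integrations show that $w$ is the solution of \eqref{Volterra}. The limit is thus independent of the sequence, and the values at $s=-S$ converge as $T\to\infty$, uniformly in $q$ and $t$.

Now follow the real axis from $-S$ to the starting point of the curve $\Gamma$ of Lemma \ref{Limit}, and then follow $\Gamma$. This path is independent of $T$. By continuous dependence on the initial values and on $h$, the solution of \eqref{Fast} continues along it for large $T$, and converges there uniformly to the limit solution.

Let $\gamma$ be the corresponding path in the $\theta$-plane, with $\gamma_0$ corresponding to $\Gamma$. Then (i) holds, and (iii) follows from $f\,d\theta=-\frac i2p\,ds$ and Lemma \ref{Limit}. On the last two pieces of $\gamma$ we have $\abs f\lesssim h^{-1}$, $\abs{f'}\lesssim h^{-2}$ and $\int\abs f\,\abs{d\theta}\lesssim\log T$. Given $f$, the equations for $A,B,\tilde A,\tilde B$ are linear. So these functions also continue along $\gamma$, and Gronwall's inequality gives (ii).
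\end{proof}

\section{A local result}

We next show that the singularity persists for all data which are close to $\mathbf d^\star$ on a thin rectangle. Fix $\sigma_1\in(0,1]$ and let
\[
  \mathcal R=\left\{x\in\C\colon\abs{\re x}<20T,\ \abs{\im x}<\sigma_1\right\}.
\]

\begin{proposition}\label{Stable}
There is an integer $k\ge1$ such that the following holds for large $T$. If $\mathbf d\in\mathcal G^{\sigma_1}$ and, for some $x_0\in\R$,
\begin{equation}\label{Close}
  \sup_{x\in\mathcal R}\abs{\mathbf d(x_0+x)-\mathbf d^\star(R+x)}<\exp(-T^k),
\end{equation}
then the solution with data $\mathbf d$ satisfies
\begin{equation}\label{Upper}
  \sigma(t)\le\frac{CR\log T}{qT^2}\qquad(T\le t\le2T).
\end{equation}
\end{proposition}

\begin{proof}
By translation we may take $x_0=R$. Fix $t$, and let $\gamma$ be as in Lemma \ref{Profile}. We first continue the solution along $\gamma$ and then restrict it to the time slice.

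\emph{Step 1: continuation.} The system \eqref{ODE} is quadratic. By Lemma \ref{Profile}(ii) and local existence, there is therefore a number $P=T^C\ge1/\ell$ such that the continued solution of \eqref{ODE} is holomorphic and bounded by $P$ in the disc of radius $1/P$ about each point of $\gamma$. For such $\theta$ and for $\abs\eta\le1$ we have $\abs{U^\star}\lesssim P$.

Let $\delta=c/P$, with $c$ a small constant. Choose successive points $\theta_0=0,\theta_1,\dots,\theta_J$ of $\gamma$, including $\theta_*$ and the endpoint, which divide $\gamma$ into arcs of length at most $\delta$. We can do this with $J\lesssim P$. Put $a_0=10T/R$, $b_0=\sigma_1/(4R)$ and
\[
  a_{j+1}=a_j-\abs{\re(\theta_{j+1}-\theta_j)},\qquad b_{j+1}=b_j-\abs{\im(\theta_{j+1}-\theta_j)}.
\]
Since $\Theta\le2T/R$ and $\ell=o(1/R)$, we have $a_j\ge a_0/2$ and $b_j\ge b_0/2$ for all $j$. Let $\Omega_j\subset\C^2$ be the convex open set given by
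\[
  \abs{\theta-\theta_j}<2\delta,\qquad\abs{\re\eta}+\abs{\re(\theta-\theta_j)}<a_j,\qquad\abs{\im\eta}+\abs{\im(\theta-\theta_j)}<b_j.
\]
The sets $\Omega_j$ and $\Omega_{j+1}$ have the same section at $\theta=\theta_{j+1}$.

The data $\mathbf d$ determine holomorphic data for \eqref{System} on the section $\theta=0$ of $\Omega_0$, with $\tilde u_\pm(0,\eta)=\overline{u_\pm(0,\bar\eta)}$. By \eqref{Close}, and Cauchy's estimate for $\partial_x\phi_0$, they differ from the data of $U^\star$ by at most $\epsilon_0=T^C\exp(-T^k)$. Fix $k$ so large that $2^{J+1}\epsilon_0\le1$ for large $T$.

Suppose that holomorphic data are given on the section $\theta=\theta_j$ of $\Omega_j$, within $2^j\epsilon_0$ of $U^\star$. Each equation in \eqref{System} has the form $(\partial_\theta+\lambda_n\partial_\eta)U_n=F_n(\eta,U)$ with $\lambda_n=\pm1$. For $W=U-U^\star$ the Cauchy problem is equivalent to
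\begin{multline*}
  W_n(\theta,\eta)=W_n\bigl(\theta_j,\eta-\lambda_n(\theta-\theta_j)\bigr)
  \\
  +\int_{\theta_j}^\theta\bigl[F_n(\cdot,U^\star+W)-F_n(\cdot,U^\star)\bigr]\bigl(\theta',\eta-\lambda_n(\theta-\theta')\bigr)\,d\theta'.
\end{multline*}
The straight segments of integration stay in $\Omega_j$ and have $\abs{\theta-\theta_j}<2\delta$. For $\abs W\le1$ the integrand is Lipschitz in $W$ with constant $O(P)$. If $c$ is small, the contraction principle gives a holomorphic solution $U^j$ of \eqref{System} on $\Omega_j$ with
\begin{equation}\label{Error}
  \abs{U^j-U^\star}\le2^{j+1}\epsilon_0\le1,
\end{equation}
in the maximum norm on $\C^6$. We use its values at $\theta=\theta_{j+1}$ as the next data. The solutions $U^j$ and $U^{j+1}$ have the same Cauchy data there, hence the same Taylor series, so they agree on $\Omega_j\cap\Omega_{j+1}$.

While $\theta_j$ runs through $[0,\theta_*]$, the smooth solution of \eqref{DKG1} with data $\mathbf d$ solves the same integral equations at the real points of $\Omega_j$. By Gronwall's inequality and induction on $j$, it coincides there with $U^j$.

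\emph{Step 2: the time slice.} In the disc $\Delta=\{\abs{\theta-\Theta}<2\ell\}$ the slice at time $t$ is parametrized by
\[
  \eta(\theta)=\log\frac{\sinh\Theta}{\sinh\theta},\qquad x(\theta)=t\coth\theta.
\]
Since $\ell\ll\Theta\sim T/R$ and $R\lesssim T^{3/2}\log T$, we have in $\Delta$
\[
  \abs{\eta(\theta)}\lesssim\frac{\log T}{qT^2}=o(1/R),
  \qquad
  \abs{x(\theta)-x(\Theta)}\lesssim\frac{R^2\ell}T\sim\frac{R\log T}{qT^2}.
\]
Consider the points $\theta_j$ from $\theta_*$ onwards. The discs $\abs{\theta-\theta_j}<2\delta$ lie in $\Delta$, and on them $(\theta,\eta(\theta))\in\Omega_j$. Let $G_j(\theta)$ be the $g$-component of $U^j(\theta,\eta(\theta))$. Consecutive functions $G_j$ agree on the overlap of their discs. The first of them equals
\[
  G(\theta)=R\bigl(\phi(t,x(\theta))-M\bigr)
\]
for real $\theta$.

Suppose that \eqref{Upper} fails, with $C$ large enough. Then $\phi(t,\cdot)$ is holomorphic in a strip containing $x(\Delta)$, so $G$ is holomorphic in $\Delta$. By the identity theorem every $G_j$ equals $G$. By \eqref{Model} and \eqref{Error} we then have $\abs{e^{\eta(\theta)}G-f}\le2$ along $\gamma_0$. Cauchy's theorem gives $\int_{\gamma_0}e^{\eta(\theta)}G\,d\theta=0$, and hence $\abs{\int_{\gamma_0}f\,d\theta}\le2\ell$. This contradicts Lemma \ref{Profile}(iii).
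\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm1d}}\label{SecEnd1d}

Take $\sigma_1=\min(1,\sigma_0/2)$, and let $k$ be as in Proposition \ref{Stable}. We first localize the data \eqref{ModelData}.

\begin{lemma}\label{Block}
There are data $\mathbf b_{T,q}\in\bigcap_\sigma\mathcal G^\sigma$ such that on each fixed strip $\abs{\im x}\le\sigma$, for $T$ large depending on $\sigma$,
\begin{alignat}{2}
  \label{b1}
  \abs{\mathbf b_{T,q}(x)-\mathbf d^\star(R+x)}&\le\exp(-T^{k+1})&\qquad&(\abs{\re x}\le20T),
  \\
  \label{b2}
  \abs{\mathbf b_{T,q}(x)}&\le C_\sigma(q/T)^{1/2}&&(\abs{\re x}\le40T),
  \\
  \label{b3}
  \abs{\mathbf b_{T,q}(x)}&\le\exp(-\abs{\re x}^{k+1})&&(\abs{\re x}\ge40T).
\end{alignat}
In particular $\norm{\mathbf b_{T,q}}_{\mathcal G^{\sigma_0}}\le C_{\sigma_0}q^{1/2}$ for large $T$.
\end{lemma}

\begin{proof}
The function $\mathbf d^\star(R+x)$ is holomorphic and uniformly bounded for $\abs x\le R/2$. Let $\mathbf p$ be its Taylor polynomial at $x=0$ of degree $n=\lceil T^{k+1}\rceil$. By Cauchy's estimates, the Taylor remainder is $O(4^{-n})$ for $\abs x\le R/8$, and $\abs{\mathbf p(x)}\lesssim(1+\abs x)^n$ on $\C$.

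Let $\chi$ be the convolution of the characteristic function of $[-30T,30T]$ with the kernel $c\exp(-x^{2k+4})$, normalized to have integral one. It is entire. On a fixed strip it is bounded uniformly in $T$, and
\begin{alignat*}{2}
  \abs{\chi-1}&\lesssim\exp(-T^{2k+4})&\qquad&(\abs{\re x}\le20T),
  \\
  \abs\chi&\lesssim\exp(-c'\abs{\re x}^{2k+4})&&(\abs{\re x}\ge40T).
\end{alignat*}
Hence $\mathbf b_{T,q}=\chi\mathbf p$ satisfies \eqref{b1}--\eqref{b3}. Its scalar components are real on $\R$, and it decays rapidly in every strip. The statements about $\mathcal G^\sigma$ follow from the Paley-Wiener theorem, applied on a wider strip.
\end{proof}

To prove part (a), let $T_j=2^j$, $q_j=(\log T_j)^{-2}$ and
\[
  \mathbf d(x)=\sum_{j\ge j_0}\mathbf b_{T_j,q_j}(x-200T_j).
\]
The intervals $\abs{x-200T_j}\le40T_j$ are disjoint, and $\sum q_j<\infty$. By \eqref{b2} and \eqref{b3}, the series converges in every $\mathcal G^\sigma$, and $\norm{\mathbf d}_{\mathcal G^{\sigma_0}}\to0$ as $j_0\to\infty$.

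If $\abs{\re x-200T_j}\le20T_j$ and $i\ne j$, then $\abs{\re x-200T_i}\ge80\max(T_i,T_j)$. So \eqref{b1} and \eqref{b3} show that \eqref{Close} holds for all large $j$, with $T=T_j$, $q=q_j$ and $x_0=200T_j$. The intervals $[T_j,2T_j]$ cover all large times. By \eqref{Par} and \eqref{Upper},
\[
  \sigma(t)\lesssim t^{-1}(\log t)^3\quad\text{if $M=0$},
  \qquad
  \sigma(t)\lesssim t^{-1/2}(\log t)^4\quad\text{if $M>0$}.
\]

To prove part (b), let $\mathcal O_n$ be the interior in $\mathcal G^{\sigma_0}$ of the set of data for which $\sigma(t)\le t^{-\mu}(\log t)^2$ for some $t\ge n$. By Baire's theorem it is enough to show that each $\mathcal O_n$ is dense.

Let $\mathbf d\in\mathcal G^{\sigma_0}$ and fix $q\in(0,1]$. Choose $T\ge n$ so large that Proposition \ref{Stable} and Lemma \ref{Block} apply and the right side of \eqref{Upper} is at most $T^{-\mu}(\log T)^2$. By the Riemann-Lebesgue lemma, $\mathbf d(x)\to0$ as $\re x\to\infty$, uniformly for $\abs{\im x}\le\sigma_1$. Hence $\mathbf d+\mathbf b_{T,q}(\cdot-x_0)$ satisfies \eqref{Close} if $x_0$ is large. The norm of $\mathcal G^{\sigma_0}$ controls the supremum on this strip, so \eqref{Close} is an open condition. These data therefore belong to $\mathcal O_n$. Their distance from $\mathbf d$ is $O(q^{1/2})$, and $q$ was arbitrary. \qed

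\section{The lower bound for $m=0$}\label{Last}

It remains to prove Proposition \ref{Lower}. By time reversal we consider $t\ge0$. Let $T\ge1$ and $\sigma=c/T\le\sigma_0$. By \cite[Theorem 2 and Section 9]{ST}, a solution with data in $\mathcal G^\sigma$ remains continuous in $\mathcal G^\sigma$ for a time depending only on $M$ and the norm of the data. So it suffices to bound this norm on any interval $[0,T']\subset[0,T]$ on which the solution is continuous in $\mathcal G^\sigma$, uniformly in $T'$.

Write $u^y(t,x)=u(t,x+iy)$, and restrict $y$ to $\abs y\le\sigma'$ for some $\sigma'<\sigma$. From \eqref{DKG1},
\begin{gather*}
  (\partial_t^2-\partial_x^2)\phi^y=\overline{\psi_+^{-y}}\psi_-^y+\overline{\psi_-^{-y}}\psi_+^y,
  \\
  \partial_t\abs{\psi^y}^2+\partial_x\left(\abs{\psi_+^y}^2-\abs{\psi_-^y}^2\right)=-4\im\phi^y\,\re\bigl(\overline{\psi_+^y}\psi_-^y\bigr).
\end{gather*}
Let $K$ be the supremum of the charges and fluxes
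\[
  \norm{\psi^y(t)}_{L^2}^2,\qquad\int_0^{T'}\abs{\psi_\mp^y(t',x\pm t')}^2\,dt'
\]
over $y$, $x$, $t\le T'$ and both signs. It is finite and continuous in $T'$. As in Lemma \ref{Flux}, the Cauchy-Schwarz inequality gives
\begin{equation}\label{Line}
  \norm{\int_0^{T'}\abs{\psi_+^y\psi_-^{y'}}(t,x\pm t)\,dt}_{L^2_x}\le KT^{1/2}\qquad(\abs y,\abs{y'}\le\sigma').
\end{equation}
Integrating the wave equation along characteristics, we deduce that
\begin{equation}\label{Grad}
  \abs{\nabla_{t,x}\phi^y(t,x)}\le g_+^y(x-t)+g_-^y(x+t),\qquad\norm{g_\pm^y}_{L^2}\lesssim1+KT^{1/2}.
\end{equation}
Since $\phi^0$ is real, $\abs{\im\phi^y}\le\int_{-\sigma'}^{\sigma'}\abs{\partial_x\phi^{y'}}\,dy'$. By \eqref{Line} and \eqref{Grad}, the source in the charge identity therefore has norm $O(\sigma T(K+K^2))$ in $L^1([0,T']\times\R)$. Integrating that identity over time slabs, and over their parts on one side of a characteristic, we obtain
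\[
  K\le C_1+C_1\sigma T(K+K^2),
\]
where $C_1$ depends only on the norm of the data. If $c=\sigma T$ is small, continuity in $T'$ gives $K\le2C_1$. Then \eqref{Grad} bounds $\nabla_{t,x}\phi^y$ in $L^2$, and integration in time bounds $\phi^y$ in $L^2$. Letting $\sigma'\to\sigma$ we get the required bound in $\mathcal G^\sigma$. Thus $\sigma(t)\ge c/T$ for $0\le t\le T$. \qed

\end{document}
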